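# A Short Derivation of the Pareto Optimal Beamforming Vectors for the MISO Interference Channel with Successive Interference Cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-user multiple-input single-output (MISO) Gaussian interference channel with single-stream beamforming and receivers that may cancel the interference. Lindblom, Karipidis, and Larsson showed that, for every choice of decoding strategies, Pareto-optimal points can be found in closed form or by scalar quasi-concave optimization. We give a short, self-contained proof. The link whose rate is prescribed should meet its target while disturbing the other link as little as possible. Measured in received power, this least disturbance is an explicit convex function, and what remains to be maximized is a concave function divided by a convex one. As a by-product, we obtain a closed-form description of the boundary when both receivers decode the interference.

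## I. Introduction

Two transmitter (TX)–receiver (RX) pairs share a frequency band. The TXs have several antennas and the RXs have one. Each RX either treats the interference as noise or removes it by successive interference cancellation (SIC). This gives four rate regions, whose union is the achievable region.

Lindblom, Karipidis, and Larsson [1] showed how to compute the Pareto-optimal (PO) points of all four regions without an exhaustive search. Our objective is a simpler proof of their result.

The proof in [1] starts from the parameterizations of [2] and [3] and treats each region by its own method. It uses a second-derivative test, the Arrow–Enthoven theorem on quasi-concave programs, a graphical case analysis, and a case split based on the Karush–Kuhn–Tucker (KKT) conditions.

For RXs that treat the interference as noise, other approaches exist. In [4], interference powers serve as parameters, and a necessary first-order condition is derived. A cubic equation coupling the two TXs was found in [5] and, independently, by Mochaourab and Jorswieck [6]. The latter obtain it as the tangency condition in an Edgeworth box, which they state to be necessary and sufficient. None of [4]–[6] covers SIC.

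Our ingredients are known. Convexity of the region of received powers is in [7]. Minimizing the leakage for a given useful power is the approach of [8]. Lemma 2 is the basic device of fractional programming [9]. Lemma 3 is the two-user multicast solution (see, e.g., [10]), which we prove by the classical minimum-norm duality [11]. What we add is one elimination step that works in all four regions and replaces the tools listed above. The proofs rely on no cited result.

### A. Contributions and Organization

Sec. II gives the model and a lemma about a single TX. Sec. III states the result of [1] as Theorem 1, which is then proved region by region.

1) In Sec. IV, neither RX decodes the interference. Eliminating TX₁ gives the scalar problem. One derivative then gives the cubic equation and the optimality of all its admissible roots.

2) In Sec. V, one RX decodes the interference. The same elimination leaves the distance from a point to a line segment.

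3) In Sec. VI, both RXs decode the interference. The two subproblems of [1] turn out to be the two pieces of one quasi-concave problem.

Sec. VII gives an example and Sec. VIII concludes.

### B. Notation

$\Pi_{\mathbf v}$ and $\Pi^\perp_{\mathbf v}$ are the orthogonal projections onto $\mathbf v$ and its orthogonal complement. We write $[x]_+=\max\{0,x\}$ and $\{i,j\}=\{1,2\}$, and read $c/0$ as $+\infty$ for $c>0$.

A continuous function $s$ on a compact interval is *strictly quasi-concave* if $s(t)>\min\{s(t_1),s(t_2)\}$ whenever $t_1<t<t_2$. It then rises to a unique maximizer and falls after it. The property is preserved by minima and by strictly increasing changes of variable.

## II. System Model

Let $\mathbf h_{ij}\in\mathbb C^{n_T}$ be the channel from TX$_i$ to RX$_j$. TX$_i$ uses a beamforming vector with $\|\mathbf w_i\|\le1$, which produces the received powers
$$p_i=|\mathbf h_{ii}^H\mathbf w_i|^2\ \text{ at RX}_i,\qquad q_j=|\mathbf h_{ij}^H\mathbf w_i|^2\ \text{ at RX}_j .$$
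We divide the two channels that end at an RX by its noise standard deviation, so that both noise variances are 1.

As in [1], $\mathbf h_{ii}$ and $\mathbf h_{ij}$ are neither parallel nor orthogonal. Their Hermitian angle is thus some $\theta_i\in(0,\pi/2)$. Put
$$g_{ij}=\|\mathbf h_{ij}\|,\quad \kappa_i=\cos\theta_i,\quad \tilde\kappa_i=\sin\theta_i,\quad \alpha_i=\kappa_ig_{ii},\quad \beta_i=\kappa_ig_{ij}.$$

Let $\mathbf u,\mathbf v$ be the two channels of one TX, in either order, and drop the index $i$. For $t=\|\mathbf v\|^2x^2$ with $x=\sin\omega$ and $0\le\omega\le\pi/2$, define
$$\mathbf w(t)=x\frac{\Pi_{\mathbf v}\mathbf u}{\|\Pi_{\mathbf v}\mathbf u\|}+\sqrt{1-x^2}\,\frac{\Pi^\perp_{\mathbf v}\mathbf u}{\|\Pi^\perp_{\mathbf v}\mathbf u\|},$$
$$F(t)=\|\mathbf u\|^2\big(\kappa x+\tilde\kappa\sqrt{1-x^2}\big)^2=\|\mathbf u\|^2\sin^2(\omega+\theta).\tag{1}$$

**Lemma 1.**

a) Among all $\|\mathbf w\|\le1$ with $|\mathbf v^H\mathbf w|^2=t$, the largest value of $|\mathbf u^H\mathbf w|^2$ is $F(t)$. It is attained by $\mathbf w(t)$.

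b) $F$ is positive and strictly concave, with maximum $\|\mathbf u\|^2$ at $t=\kappa^2\|\mathbf v\|^2$.

c) For $0\le y\le\|\mathbf u\|^2$, the least $t$ with $F(t)\ge y$ is
$$F^-(y)=\frac{\|\mathbf v\|^2}{\|\mathbf u\|^2}\Big[\kappa\sqrt y-\tilde\kappa\sqrt{\|\mathbf u\|^2-y}\Big]_+^2 .\tag{2}$$
This function is convex. It vanishes for $y\le F(0)$ and thereafter inverts the rising branch of $F$.

*Proof:* Part a) is the inequality $|\mathbf u^H\mathbf w|\le\|\Pi_{\mathbf v}\mathbf u\|\|\Pi_{\mathbf v}\mathbf w\|+\|\Pi^\perp_{\mathbf v}\mathbf u\|\|\Pi^\perp_{\mathbf v}\mathbf w\|$, which is tight for $\mathbf w(t)$. Expanding the square in (1) gives an affine function of $t$ plus a positive multiple of the semicircle $\sqrt{t(\|\mathbf v\|^2-t)}$, so $F$ is strictly concave. The sine form locates the maximum. It also shows that the least $\omega$ with $F\ge y$ is $[\arcsin(\sqrt y/\|\mathbf u\|)-\theta]_+$, which gives (2). Finally, $F^-$ is the lower boundary of the convex set $\{(y,t):F(t)\ge y\}$. ∎

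For $(\mathbf u,\mathbf v)=(\mathbf h_{ii},\mathbf h_{ij})$ we write $P_i,\mathbf w_i^P$ in place of $F,\mathbf w$. For the reverse order we write $Q_i,\mathbf w_i^Q$. Thus
$$p_i\le P_i(q_j),\qquad q_j\le Q_i(p_i),$$
and $P_i$ and $Q_i$ peak at $\beta_i^2$ and $\alpha_i^2$, respectively. The zero-forcing (ZF) vector is $\mathbf w_i^P(0)$ and the maximum-ratio (MR) vector is $\mathbf w_i^P(\beta_i^2)$.

## III. Achievable Rate Region with SIC

Label an RX by $d$ if it decodes the interference and by $n$ if it treats it as noise. Link $i$ has rate $\log_2(1+\gamma_i)$, where the signal-to-interference-plus-noise ratios (SINRs) are as follows [1], [3].

| RX₁, RX₂ | $\gamma_1$ | $\gamma_2$ |
|---|---|---|
| $nn$ | $\dfrac{p_1}{1+q_1}$ | $\dfrac{p_2}{1+q_2}$ |
| $dn$ | $p_1$ | $\min\Big\{\dfrac{p_2}{1+q_2},\dfrac{q_1}{1+p_1}\Big\}$ |
| $dd$ | $\min\Big\{p_1,\dfrac{q_2}{1+p_2}\Big\}$ | $\min\Big\{p_2,\dfrac{q_1}{1+p_1}\Big\}$ |

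The case $nd$ is $dn$ with the links interchanged, and we interchange them in the following problem too. Given a target $\gamma$, we seek
$$\Gamma(\gamma)=\max\{\gamma_2:\ \gamma_1\ge\gamma,\ \|\mathbf w_1\|\le1,\ \|\mathbf w_2\|\le1\}.\tag{3}$$
A pair that solves (3) is called *optimal*.

Scaling $\mathbf w_i$ down takes $\gamma_i$ continuously to zero and never lowers $\gamma_j$. Hence (3) is equivalent to the problem in [1], where $\gamma_1=\gamma$ is required. For the same reason, a pair of least total power that reaches two given SINRs reaches them exactly. Each region is therefore the set under the graph of its nonincreasing function $\Gamma$, and that graph determines its Pareto boundary.

**Theorem 1** (Lindblom, Karipidis, and Larsson [1]). *Let $\gamma$ be a feasible target.*

a) *For $nn$, problem (3) reduces to maximizing an explicit quasi-concave function on an explicit interval. The optimal pairs between the two end points are characterized by a cubic equation, all of whose admissible roots are globally optimal. The KKT conditions are sufficient for global optimality.*

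b) *For $dn$ and $nd$, problem (3) has a closed-form solution.*

c) *For $dd$, problem (3) is solved by the better of the solutions of two scalar quasi-concave problems, one of which is solved in closed form.*

Part a) is Props. 1 and 2 with Cor. 1, part b) is Prop. 3, and part c) is Prop. 4. All quasi-concavity comes from the next lemma.

**Lemma 2.** Let $N\ge0$ be strictly concave and $D>0$ convex, both continuous on a compact interval. Then $s=N/D$ is strictly quasi-concave. An interior point $t$ at which $N$ and $D$ are differentiable maximizes $s$ if and only if $s'(t)=0$.

*Proof:* For $z\ge0$, the function $N-zD$ is strictly concave and has the sign of $s-z$. Taking $z=\min\{s(t_1),s(t_2)\}$ proves the first claim. If $s'(t)=0$, take $z=s(t)$. Then $N-zD$ has value and slope zero at $t$, so it is negative elsewhere. The converse holds at any interior maximum. ∎

## IV. Neither RX Decodes the Interference

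### A. Scalar Problem

**Proposition 1.** Let $0\le\gamma\le g_{11}^2$, and put
$$r(q)=P_1^-\big(\gamma(1+q)\big),\qquad s(q)=\frac{P_2(q)}{1+r(q)},\qquad 0\le q\le\min\{g_{21}^2,\ g_{11}^2/\gamma-1\}.$$
Then $s$ is strictly quasi-concave and $\Gamma^{nn}(\gamma)=\max s$. The maximizer $q$ gives the optimal pair $\big(\mathbf w_1^P(r(q)),\mathbf w_2^P(q)\big)$.

*Proof:* Fix $q_1=q$, so that $p_2\le P_2(q)$. The target reads $p_1\ge\gamma(1+q)$. It can be met exactly when $\gamma(1+q)\le g_{11}^2$, and it then forces $q_2\ge r(q)$. The stated pair meets the target and attains both bounds. Since $P_2$ is strictly concave and $r$ is convex, Lemma 2 applies. ∎

### B. Closed-Form Description

We now identify the pair $\big(\mathbf w_1^P(q_2),\mathbf w_2^P(q_1)\big)$ with the point $(q_1,q_2)$. Call it *interior* if $0<q_j<\beta_i^2$ for both TXs, that is, if both lie strictly between ZF and MR. Define
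$$e_i=\frac{(1+q_j)P_i'(q_j)}{P_i(q_j)}.$$
To evaluate this, differentiate $q_j=g_{ij}^2\sin^2\omega_i$ and $P_i=g_{ii}^2\sin^2(\omega_i+\theta_i)$ with respect to $\omega_i$. With $\tau_i=\tan\omega_i$, we get
$$e_i=\frac{\big(1+(1+g_{ij}^2)\tau_i^2\big)(\kappa_i-\tilde\kappa_i\tau_i)}{g_{ij}^2\,\tau_i(\kappa_i\tau_i+\tilde\kappa_i)}.\tag{4}$$
So $e_i$ is infinite at ZF ($\tau_i=0$), zero at MR ($\tau_i=\kappa_i/\tilde\kappa_i$), and finite and positive in between.

**Proposition 2.**

a) An interior pair is optimal, for the target $\gamma=P_1(q_2)/(1+q_1)$ that it delivers, if and only if $e_1e_2=1$. For given $\tau_1$, this is the cubic equation
$$e_1\big(1+(1+g_{21}^2)\tau_2^2\big)(\kappa_2-\tilde\kappa_2\tau_2)=g_{21}^2\,\tau_2(\kappa_2\tau_2+\tilde\kappa_2),\qquad 0<\tau_2<\kappa_2/\tilde\kappa_2 .\tag{5}$$

b) Let $\underline\gamma=P_1(0)/(1+\beta_2^2)$. The pair (ZF, MR) is optimal for $\gamma\le\underline\gamma$, and (MR, ZF) is optimal for $\gamma=g_{11}^2$. For every target in between, the optimal pair of Prop. 1 is interior.

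*Proof:* a) We have $q_2=r(q_1)$, and $P_1(r(q))=\gamma(1+q)$ for $q$ near $q_1$. Hence $r'(q_1)=\gamma/P_1'(q_2)$, and
$$(1+q_1)\frac{s'(q_1)}{s(q_1)}=e_2-\frac{\gamma(1+q_1)}{(1+q_2)P_1'(q_2)}=e_2-\frac1{e_1}.$$
The claim follows from Lemma 2.

b) The pair (ZF, MR) gives $\gamma_1=\underline\gamma$ and the largest possible $\gamma_2$, namely $g_{22}^2$. For $\gamma=g_{11}^2$, Prop. 1 allows only $q=0$, which gives (MR, ZF). For the other targets, $(q,r(q))$ is interior on the nonempty interval
$$J:\quad [P_1(0)/\gamma-1]_+<q<\min\{\beta_2^2,\ g_{11}^2/\gamma-1\},$$
and both coordinates increase strictly along it. At the left end of $J$, some TX uses ZF and neither uses MR, so $e_1e_2\to\infty$. At the right end, some TX uses MR and neither uses ZF, so $e_1e_2\to0$. Thus $e_1e_2=1$ somewhere in $J$, and by a) this point is the maximizer of $s$. ∎

The formulas of [1] are these results in other variables. The function in [1, Lem. 2] is $\sqrt s$ on $J$, written in the increasing variable $x_1=\sqrt{r(q)}/g_{12}$. The cubic of [1, Sec. IV-B] is (5) after the substitution $\tau_i=\kappa_i\lambda_i/(1-(1-\tilde\kappa_i)\lambda_i)$. The KKT statement [1, Prop. 1] also follows.

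**Corollary 1.** Regard the SINRs as functions of $x_i=\sin\omega_i\in[0,1)$. If $\gamma_1\ge\gamma$, and some $\mu\ge0$ satisfies $\nabla\gamma_2+\mu\nabla\gamma_1=0$ and $\mu(\gamma_1-\gamma)=0$, then the pair is optimal. (Using $\sqrt{\gamma_i}$, as in [1], only rescales $\mu$.)

*Proof:* The derivative $\partial\gamma_i/\partial x_i$ has the sign of $\kappa_i-x_i$, and $\partial\gamma_j/\partial x_i$ has the sign of $-x_i$. If $\mu=0$, the pair is therefore (ZF, MR), which maximizes $\gamma_2$ outright. If $\mu>0$, then $x_i$ and $\kappa_i-x_i$ have the same sign, so the pair is interior. Moreover, it lies on the curve $\gamma_1=\gamma$ and $\gamma_2$ is stationary along that curve. This says $s'=0$, and Lemma 2 applies. ∎

## V. One RX Decodes the Interference

Once TX₁ is fixed, TX₂ must serve two RXs at once. We solve that problem first.

**Lemma 3.** Let $A,B>0$, and put
$$a=g_{ii}/\sqrt A,\qquad (b,c)=(\kappa_i,\tilde\kappa_i)\,g_{ij}/\sqrt B,\qquad \ell=\sqrt{c^2+(a-b)^2}.$$
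The maximum of $\min\{p_i/A,\ q_j/B\}$ over $\|\mathbf w_i\|\le1$ is $z^2$. It is attained by $\mathbf w_i^Q(g_{ii}^2x^2)$, where
$$(x,z)=\begin{cases}(1,\ a), & a\le b,\\ (c/\ell,\ ac/\ell), & b<a\le b+c^2/b,\\ (\kappa_i,\ \sqrt{b^2+c^2}), & a>b+c^2/b.\end{cases}\tag{6}$$

*Proof:* Let $\mathbf a=(a,0)$ and $\mathbf b=(b,c)$. By Lemma 1, we must maximize $\min\{\mathbf a\cdot\mathbf n,\mathbf b\cdot\mathbf n\}$ over the unit vectors $\mathbf n=(x,\sqrt{1-x^2})$, $0\le x\le1$. Let $\mathbf m$ be the point of the segment $[\mathbf a,\mathbf b]$ nearest to the origin. Then
$$\min\{\mathbf a\cdot\mathbf n,\mathbf b\cdot\mathbf n\}\le\mathbf m\cdot\mathbf n\le\|\mathbf m\|.$$
Equality holds for $\mathbf n=\mathbf m/\|\mathbf m\|$, because the nearest point satisfies $\mathbf m\cdot(\mathbf a-\mathbf m)\ge0$ and $\mathbf m\cdot(\mathbf b-\mathbf m)\ge0$.

Now $\mathbf m=\mathbf a$ when $\mathbf a\cdot(\mathbf b-\mathbf a)\ge0$, that is, $a\le b$. Likewise $\mathbf m=\mathbf b$ when $ab\ge b^2+c^2$. Otherwise $\mathbf m$ is the foot of the perpendicular, with direction $(c,a-b)/\ell$. These are the three cases of (6). ∎

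**Proposition 3** ([1, Prop. 2]). Let $0\le\gamma\le g_{11}^2$ and $r=P_1^-(\gamma)$. An optimal pair for $dn$ consists of
$$\mathbf w_1=\sqrt{\gamma/P_1(r)}\;\mathbf w_1^P(r)$$
and the vector $\mathbf w_2$ of Lemma 3 with $i=2$, $A=1+r$, $B=1+\gamma$. The optimal value is $\Gamma^{dn}(\gamma)=z^2$.

*Proof:* The target $p_1\ge\gamma$ forces $q_2\ge r$. The stated $\mathbf w_1$ attains both bounds, since its scale factor is at most 1 and equals 1 unless $r=0$. As $\gamma_2$ is nonincreasing in $p_1$ and $q_2$, this $\mathbf w_1$ is best for every $\mathbf w_2$. What remains is the problem of Lemma 3. ∎

## VI. Each RX Decodes the Interference

Here $q_1$ and $q_2$ occur only in numerators, so by Lemma 1 we may take $\mathbf w_i=\mathbf w_i^Q(p_i)$. The largest feasible target is reached with $p_2=0$. It is the value of Lemma 3 for $i=1$ and $A=B=1$. For a feasible $\gamma$, put
$$m(p)=\max\big\{\gamma,\ Q_1^-(\gamma(1+p))\big\},$$
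$$\bar p=\min\Big\{g_{22}^2,\ \frac{Q_1(\max\{\gamma,\alpha_1^2\})}{\gamma}-1\Big\},\qquad p_0=\frac{Q_1(\gamma)}{\gamma}-1 .$$

**Proposition 4.**

a) We have
$$\Gamma^{dd}(\gamma)=\max_{0\le p\le\bar p}\ \min\Big\{p,\ \frac{Q_2(p)}{1+m(p)}\Big\},\tag{7}$$
and the objective is strictly quasi-concave. Its maximizer $p$ gives the optimal pair $\big(\mathbf w_1^Q(m(p)),\mathbf w_2^Q(p)\big)$.

b) On the part $p\le p_0$ of the interval, if nonempty, $m(p)=\gamma$ and the maximum is at $\min\{p^\circ,p_0\}$. Here $p^\circ=g_{22}^2x^2$ is given by Lemma 3 with $i=2$, $A=1$, $B=1+\gamma$. On the part $p>p_0$, we have $Q_1(m(p))=\gamma(1+p)$, and the objective is also strictly quasi-concave as a function of $p_1=m(p)$.

*Proof:* a) Fix $p_2=p$. The target reads
$$p_1\ge\gamma,\qquad Q_1(p_1)\ge\gamma(1+p).\tag{8}$$
The largest value of $Q_1$ on $p_1\ge\gamma$ is $Q_1(\max\{\gamma,\alpha_1^2\})$, so (8) is solvable exactly when $p\le\bar p$. Each condition in (8) defines an interval. The least solution is thus the larger of their left ends, which is $m(p)$. Link 2 is best served by the least $p_1$, and (7) follows. Since $m$ is convex, Lemma 2 applies to the ratio in (7), and the minimum with $p$ is again strictly quasi-concave.

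b) The value $p_1=\gamma$ solves (8) exactly when $p\le p_0$. There the objective is $\min\{p,Q_2(p)/(1+\gamma)\}$, which rises until $p^\circ$ and then falls. For $p>p_0$ we have $m(p)=Q_1^-(\gamma(1+p))>\gamma$. By Lemma 1c), the second condition in (8) is then tight and $m$ is strictly increasing, so it is a valid change of variable. ∎

The two parts in b) are the two subproblems of [1, Sec. VI], and the proof of Theorem 1 is complete.

Either part can be empty, and is then skipped. It is asserted in [1] that the first subproblem is always feasible. However, if $g_{12}<\alpha_1$, the target $\gamma=g_{12}^2$ is feasible by (6), while $Q_1(\gamma)<\gamma$ and so $p_0<0$.

The next statement goes beyond [1]. It shows that the $dd$ boundary, too, can be traced without iteration. A point is *strongly PO* if no other point of the region is at least as good for both links.

**Corollary 2.** Every strongly PO point of the $dd$ region is attained in one of three ways:

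1) by the closed-form solution in Prop. 4b);

2) by the same solution with the links interchanged;

3) by a pair from Prop. 2 for the channel in which the two RXs are interchanged.

*Proof:* Let $(p_1,p_2)$ attain the point $(\gamma_1,\gamma_2)$. If $p_1=\gamma_1$, then $p_2\le p_0$ for the target $\gamma_1$, and we are in case 1). If $p_2=\gamma_2$, we are in case 2).

Otherwise $p_i>\gamma_i=Q_i(p_i)/(1+p_j)$ for both $i$. These ratios are the $nn$ SINRs of the interchanged channel. Suppose that a different pair satisfied $Q_i(p_i')\ge\gamma_i(1+p_j')$ for both $i$. By strict concavity, both inequalities would hold on the open segment between the two pairs, at least one of them strictly. Near $(p_1,p_2)$, where still $p_i>\gamma_i$, this contradicts strong Pareto optimality. So $(p_1,p_2)$ is the optimal pair of the interchanged channel for the target $\gamma_1$. ∎

## VII. Numerical Illustration

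Equation (5) can have several admissible roots, so its sufficiency could not have been deduced from uniqueness. Take $\kappa_1^2=\kappa_2^2=1/2$, $g_{11}^2=g_{22}^2=10$, $g_{12}^2=7/46$, and $g_{21}^2=79$. For $\tau_1=1/2$, formula (4) gives $e_1=79/14$, and (5) becomes
$$(8\tau_2-1)(5\tau_2-1)(2\tau_2-1)=0 .$$
The three roots give $(\gamma_1,\gamma_2)\approx(4.06,\,6.05)$, $(2.23,\,6.72)$, and $(0.54,\,8.73)$. By Prop. 2, all three points lie on the Pareto boundary of the $nn$ region, although they share the same $\mathbf w_1$.

### A. Computational Complexity

Once the $g_{ij}$ and $\kappa_i$ are known, each scalar formula above takes a number of operations independent of $n_T$. A boundary point requires one closed-form evaluation or one search over a unimodal function. At fixed tolerance, $M$ points of each boundary therefore cost $O(M)$ operations, as in [1].

## VIII. Conclusion

In every decoding scenario, TX₁ has an explicit least harmful way to meet its target, and the harm is a convex function of the power that TX₂ delivers against it. The scalar problems of [1], its cubic equation, and its closed forms all follow from this fact. The argument uses that each TX reaches only two RXs, and we make no claim for more than two links.
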